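\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Rp}{\mathbb{R}_+}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[MGT equation with memory: a short proof of general decay]{Moore-Gibson-Thompson equation with memory: a short proof of general decay of energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lasiecka and Wang proved that, in the non-critical regime, the energy of the Moore-Gibson-Thompson equation with memory decays like the solution $y$ of $y'+H(y)=0$ when the kernel satisfies $g'+H(g)\le0$. We give a short linear proof. Two multipliers lead to a scalar convolution inequality, and convolving it with a rescaled copy of $y$ gives the full rate at once. No Jensen inequality, nonlinear Gronwall lemma, preliminary decay estimate or iteration is used. The proof applies to any integrable log-convex majorant $y$ of a nonincreasing kernel, and it doubles the admissible size of $g(0)$.
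\end{abstract}

\maketitle

\section{Introduction}

This note concerns the long-time behavior of the Moore-Gibson-Thompson (MGT) equation with memory,
\begin{equation}\label{mgt}
\tau u_{ttt}+\alpha u_{tt}+c^2\A u+b\A u_t-\int_0^tg(t-s)\A u(s)\,ds=0,
\end{equation}
subject to
\begin{equation}\label{data}
u(0)=u_0,\qquad u_t(0)=u_1,\qquad u_{tt}(0)=u_2 .
\end{equation}
Here $\tau,\alpha,b,c$ are positive constants and $\A$ is a positive self-adjoint operator on a real Hilbert space $\cH$. Lasiecka and Wang \cite{LW2} showed that the energy inherits the decay of the kernel $g$, exponential or not. Our purpose is to prove their theorem by a simpler argument.

\medskip
{\it Notations:}
\begin{itemize}
\item $(\cdot,\cdot)$, $\|\cdot\|$: inner product and norm of $\cH$.
\item $V=D(\A^{1/2})$, with $\ip{f}{h}=(\A^{1/2}f,\A^{1/2}h)$ and $|f|=\|\A^{1/2}f\|$.
\item $\Rp=[0,\infty)$, $\;G(t)=\int_0^tg(s)\,ds$, $\;(f*h)(t)=\int_0^tf(t-s)h(s)\,ds$.
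\item $C$: a positive constant independent of $t$ and of the solution.
\item $f\sim h$: $\;C^{-1}h\le f\le Ch$.
\end{itemize}

\subsection{Main results}

A \emph{weak solution} is a function $u\in C^1(\Rp;V)\cap C^2(\Rp;\cH)$ that satisfies \eqref{data}, and satisfies \eqref{mgt} as a $V'$-valued distribution. Its \emph{standard energy} is
\[
F(t)=\|u_{tt}\|^2+|u_t|^2+|u|^2+\int_0^tg(t-s)|u(t)-u(s)|^2ds .
\]
The \emph{natural energy} of \cite{LW2} depends on a parameter $k\in(c^2/b,\alpha/\tau)$. We also allow $k=\alpha/\tau$. With its terms collected into squares, it is given by
\begin{equation}\label{Ek}
\begin{split}
kE_k(t)={}&k\tau\|u_{tt}+ku_t\|^2+k^2(\alpha-k\tau)\|u_t\|^2+(bk-c^2)|u_t|^2\\
&+(c^2-G(t))|u_t+ku|^2+\int_0^tg(t-s)|u_t(t)+ku(t)-ku(s)|^2ds .
\end{split}
\end{equation}

\begin{assumption}\label{ass}
The following conditions hold.
\begin{enumerate}
\item $\gamma=\alpha-c^2\tau/b>0$, and $\|f\|\le\lambda_0|f|$ for all $f\in V$.
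\item $g\in C^1(\Rp)$, $\;g\ge0$, $\;g'\le0$, $\;G(\infty)<c^2$ and $g(0)<2b\alpha\gamma/\tau^2$.
\item $g\le y$, where $y\in C^1(\Rp)$ is positive, nonincreasing and integrable, and $\log y$ is convex.
\end{enumerate}
\end{assumption}

\begin{theorem}[Well-posedness]\label{exist}
Under Assumption \ref{ass}, problem \eqref{mgt}--\eqref{data} has exactly one weak solution for each $(u_0,u_1,u_2)\in V\times V\times\cH$.
\end{theorem}

\begin{theorem}[Decay rate]\label{main}
Under Assumption \ref{ass}, we have $E_k\sim F$ for each $k\in(c^2/b,\alpha/\tau]$, and there are $C,\beta,\kappa>0$ such that every weak solution satisfies
\begin{equation}\label{decay}
F(t)\le C\,F(0)\,y(\beta t+\kappa),\qquad t\ge0 .
\end{equation}
In particular, the energy tends to zero.
\end{theorem}

The main theorem of \cite{LW2} is a special case.

\begin{corollary}[Lasiecka--Wang]\label{cor}
Assume condition (1) of Assumption \ref{ass}. Let $g\in C^1(\Rp)$ be positive, with $G(\infty)<c^2$ and $g(0)<b\alpha\gamma/\tau^2$. Suppose that $g'+H(g)\le0$, where $H\in C^1(\Rp)$ is convex and strictly increasing with $H(0)=0$. Suppose also that the solution of
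\[
y'+H(y)=0,\qquad y(0)=g(0),
\]
satisfies $y^{1-\alpha_0}\in L^1(\Rp)$ for some $\alpha_0\in(0,1)$. Then the natural energy of a weak solution tends to zero, and $E_k(t)\le\tilde C\,y(\tilde\beta t+\tilde\kappa)$ for some $\tilde C,\tilde\beta,\tilde\kappa>0$.
\end{corollary}

\begin{remark}
In \cite{LW2} it is also assumed that $H$ is $C^2$ near the origin, with $x^2H''-xH'+H\ge0$ there. We do not need this.
\end{remark}

\begin{remark}
The energy cannot decay faster than the kernel. Since $g$ is nonincreasing and $|u(s)|^2\le2|u(t)|^2+2|u(t)-u(s)|^2$, we have
\[
g(t)\int_0^t|u(s)|^2ds\le(g*|u|^2)(t)\le CF(t).
\]
For instance, if $g\sim(1+t)^{-p}$ with $p>1$, then \eqref{decay} gives the exact order of decay of every nonzero solution.
\end{remark}

\subsection{Background}

The MGT equation is a linear model for high-intensity sound in a thermally relaxing medium. For $g=0$, Kaltenbacher, Lasiecka and Marchand \cite{KLM} showed that solutions decay exponentially in the non-critical regime $\gamma>0$, while an energy is conserved when $\gamma=0$. The memory term accounts for molecular relaxation. Exponentially decaying kernels were treated in \cite{LW1}. When $\gamma=0$ and $\A$ is unbounded, this memory term does not restore exponential stability \cite{DLP}.

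\subsection{Results for MGT with memory}

The proof in \cite{LW2} bounds the memory part of the energy by a concave function of the dissipation, using Jensen's inequality. A discrete comparison lemma of Lasiecka and Tataru \cite{LT} then gives the rate $y^{\alpha_0}$, and an iteration raises the exponent to $1$.

The shortest later route that we know of is Mustafa's convexity method \cite{Mus}, which Liu, Chen and Chen \cite{LCC} applied to \eqref{mgt} for kernels with $g'\le-\xi(t)H(g)$. This method needs no iteration. After constructing a Lyapunov functional, it proves that the energy is integrable, using an auxiliary functional as in Jin, Liang and Xiao \cite{JLX}. It then applies Jensen's inequality and Young's inequality for the convex conjugate of $H$, and integrates a nonlinear differential inequality for a further functional.

We replace everything after the construction of the Lyapunov functional $L$ by one integration by parts and one elementary estimate for $y$. The point is to keep the memory term as a convolution, which gives
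\[
L'+\varepsilon L\le g*v-c^2v,\qquad v\ge0 .
\]
Any positive $Y$ with $Y'\ge-\varepsilon Y$ and $g*Y\le c^2Y$ is then a decay rate for $L$, and $Y(t)=y(\beta t+\kappa)$ is such a function.

Several ingredients are known. Our energy is that of \cite{LW2} at the endpoint $k=\alpha/\tau$, and a closely related functional appears in the work of Conti, Liverani and Pata \cite{CLP}. Replacing the differential inequality for $g$ by a bound on its size goes back, in viscoelasticity, to Conti, Gatti and Pata \cite{CGP}; see also \cite{Tat,CP}. For \eqref{mgt}, this is done in \cite{CLP} for exponential bounds, under a condition on $g''$ in place of the smallness of $g(0)$. The authors note there that their technique extends to other rates. Comparing a convolution with one of its factors is a familiar device for scalar Volterra equations \cite{AR}. Our contribution is the reduction to the scalar inequality above and its solution by Proposition \ref{conv}. No result from these papers is used below.

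\section{Proofs}

We derive the scalar inequality in the first subsection and solve it in the second. In both, $\A$ is bounded and $u\in C^3(\Rp;\cH)$, so that all differentiations are legitimate. The constants depend on $\A$ only through $\lambda_0$. The third subsection passes to general $\A$ and proves the corollary. The estimate for $y$ is in the Appendix.

\subsection{Energy inequality}\leavevmode

{\bf Step I.} {\it Equivalence of the energies.}
Let $k\in(c^2/b,\alpha/\tau]$. The bound $E_k\le CF$ follows from \eqref{Ek}, the triangle inequality, $\|u_t\|\le\lambda_0|u_t|$ and $G\le c^2$. Conversely, all terms of \eqref{Ek} are nonnegative, $bk-c^2>0$, and $c^2-G\ge c^2-G(\infty)>0$. So $E_k$ controls $|u_t|^2$. Subtracting $ku_t$ or $u_t$ inside the first, fourth and fifth squares, we see that it controls the other three terms of $F$. Hence $E_k\sim F$. This step is valid for all $\A$ and all weak solutions.

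\medskip
{\bf Step II.} {\it Rewriting the equation.}
From now on,
\[
k=\frac{\alpha}{\tau},\qquad m=bk-c^2=\frac{b\gamma}{\tau},\qquad z=u_t+ku,\qquad v=k^2|u|^2 .
\]
Multiplied by $k$, equation \eqref{mgt} reads
\begin{equation}\label{wave}
\alpha z_{tt}+\A\sigma=0,\qquad \sigma=mu_t+c^2z-k\,g*u .
\end{equation}
The energy $\cE=kE_k\sim F$ becomes
\[
\cE=\alpha\|z_t\|^2+m|u_t|^2+(c^2-G)|z|^2+M,\qquad
M=\int_0^tg(t-s)|z(t)-ku(s)|^2ds .
\]
We also have
\begin{equation}\label{sigma}
\sigma=mu_t+(c^2-G)z+\int_0^tg(t-s)\big(z(t)-ku(s)\big)ds .
\end{equation}
By the Cauchy--Schwarz inequality the last integral has $V$-norm at most $\sqrt{GM}$. Therefore
\begin{equation}\label{bounds}
\|z_t\|+|u_t|+|z|+|u|+|\sigma|\le C\sqrt{\cE}.
\end{equation}

\medskip
{\bf Step III.} {\it The multiplier $z_t$.}
Differentiate $\cE$, using $u_{tt}=z_t-ku_t$ in its second term and $z(t)-ku(t)=u_t(t)$ at the upper limit of $M$. By \eqref{sigma},
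\begin{align*}
\cE'={}&2\alpha(z_{tt},z_t)+2\ip{\sigma}{z_t}-\big(2km-g(0)\big)|u_t|^2\\
&-g(t)|z|^2+\int_0^tg'(t-s)|z(t)-ku(s)|^2ds .
\end{align*}
The first two terms cancel by \eqref{wave}, and the last two are nonpositive. Thus
\begin{equation}\label{diss}
\cE'\le-\delta|u_t|^2,\qquad \delta=2km-g(0)=\frac{2b\alpha\gamma}{\tau^2}-g(0)>0 .
\end{equation}

\medskip
{\bf Step IV.} {\it The multiplier $2z-3u_t$.}

\begin{lemma}\label{lyap}
There are a functional $L\sim F$ and a constant $\varepsilon>0$, independent of the solution, such that
\begin{equation}\label{scalar}
L'+\varepsilon L\le g*v-c^2v .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Phi=\alpha(z_t,2z-3u_t)$, so that $|\Phi|\le C\cE$. Since $(2z-3u_t)_t=3ku_t-z_t$, equation \eqref{wave} gives
\[
\Phi'=-\alpha\|z_t\|^2-2\ip{\sigma}{z}+3\ip{\sigma}{u_t}+3\alpha k(z_t,u_t).
\]
Expanding the square in $M$ gives $M=G|z|^2-2k\ip{g*u}{z}+g*v$, and hence
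\[
2\ip{\sigma}{z}=(c^2-G)|z|^2+M+c^2|z|^2-g*v+2m\ip{u_t}{z}.
\]
Finally, $|z|^2=v+\ip{u_t}{z+ku}$. These three identities combine to
\[
\Phi'+\cE=g*v-c^2v+R,
\]
where
\[
R=3\alpha k(z_t,u_t)+\ip{u_t}{3\sigma+mu_t-2mz-c^2(z+ku)}.
\]
Every term of $R$ contains the factor $u_t$, so \eqref{bounds} yields
\[
R\le C|u_t|\sqrt{\cE}\le\tfrac12\cE+C_1|u_t|^2 .
\]
Put $L=N\cE+\Phi$, with $N$ so large that $N\delta\ge C_1$ and $\frac N2\cE\le L\le2N\cE$. By \eqref{diss}, $L'+\frac12\cE\le g*v-c^2v$. This gives \eqref{scalar} with $\varepsilon=1/(4N)$.
\end{proof}

\subsection{Decay estimate}

By Proposition \ref{conv}, there are $\beta,\kappa>0$ such that $Y(t)=y(\beta t+\kappa)$ satisfies
\begin{equation}\label{super}
Y'+\varepsilon Y\ge0,\qquad g*Y\le c^2Y .
\end{equation}
Convolve \eqref{scalar} with $Y$. Integration by parts gives $Y*L'=Y(0)L-L(0)Y+Y'*L$, and so
\[
Y(0)L-L(0)Y+(Y'+\varepsilon Y)*L\le(g*Y-c^2Y)*v .
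\]
Since $L\ge0$ and $v\ge0$, the convolution on the left is nonnegative and the one on the right is nonpositive. Hence
\[
L(t)\le L(0)\,\frac{y(\beta t+\kappa)}{y(\kappa)} .
\]
As $L\sim F$, this proves \eqref{decay} for bounded $\A$.

\subsection{Weak solutions and the corollary}

Let $P_n$ be the spectral projection of $\A$ for the interval $[0,n]$. On $P_n\cH$ the operator $\A$ is bounded, and Assumption \ref{ass} holds with the same $\lambda_0$.

\begin{proof}[Proof of Theorem \ref{main}]
If $u$ is a weak solution, then $P_nu$ solves \eqref{mgt} in $P_n\cH$, and the equation shows that it is of class $C^3$. So $P_nu$ satisfies \eqref{decay}, with constants independent of $n$. For each $t$, the standard energy of $P_nu$ tends to that of $u$ by dominated convergence. This proves \eqref{decay} for $u$. The equivalence $E_k\sim F$ is Step I. Finally, $y$ tends to zero because it is nonincreasing and integrable.
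\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
Uniqueness follows from \eqref{decay} and linearity. In $P_n\cH$, Picard iteration for the equivalent linear Volterra integral equation gives a global $C^3$ solution $u^n$ with data $(P_nu_0,P_nu_1,P_nu_2)$. Applying \eqref{decay} to $u^n-u^l$ shows that $(u^n,u^n_t,u^n_{tt})$ is Cauchy in $V\times V\times\cH$, uniformly in $t$. The limit is a weak solution.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We check Assumption \ref{ass}. Since $H\ge0$, both $g$ and $y$ are nonincreasing. Since $H$ is increasing,
\[
\frac{d}{dt}(g-y)_+^2\le-2(g-y)_+\big(H(g)-H(y)\big)\le0 ,
\]
so $y\ge g>0$. Convexity and $H(0)=0$ make $H(x)/x$ nondecreasing. Hence $(\log y)'=-H(y)/y$ is nondecreasing in $t$, and $\log y$ is convex. Lastly, $y\le y(0)^{\alpha_0}y^{1-\alpha_0}\in L^1(\Rp)$. Theorem \ref{main} now applies.
\end{proof}

\section{Appendix}

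\begin{proposition}\label{conv}
Let $g$ and $y$ be as in Assumption \ref{ass}, and let $\varepsilon>0$. There are $\beta\in(0,1)$ and $\kappa>0$ such that $Y(t)=y(\beta t+\kappa)$ satisfies \eqref{super}.
\end{proposition}

\begin{proof}
Let $0<\beta<1$ and $\kappa>0$. We claim that, for $0\le s\le t$,
\begin{equation}\label{point}
y(s)\,Y(t-s)\le Y(t)\big[\,y(s-\beta s)+Y(t-s)\,\big].
\end{equation}
Put $r=\beta t+\kappa$, so that $Y(t)=y(r)$ and $Y(t-s)=y(r-\beta s)$. If $s\ge r$, then $y(s)\le Y(t)$ and \eqref{point} is clear. If $s\le r$, we use the fact that the increments of the convex function $\log y$ over intervals of length $\beta s$ are nondecreasing. This gives
\[
\frac{y(r-\beta s)}{y(r)}\le\frac{y(s-\beta s)}{y(s)},
\]
and \eqref{point} follows again.

Using first $g\le y$ together with $Y(t-s)\ge Y(t)$, and then \eqref{point}, we obtain
\begin{align*}
(g*Y)(t)&\le G(t)Y(t)+\int_0^ty(s)\big[Y(t-s)-Y(t)\big]ds\\
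&\le Y(t)\Big\{G(\infty)+\int_0^\infty\big[y(s-\beta s)-y(s)\big]ds+\int_0^\infty Y(s)\,ds\Big\}\\
&=Y(t)\Big\{G(\infty)+\frac{\beta}{1-\beta}\int_0^\infty y(s)\,ds+\frac1\beta\int_\kappa^\infty y(s)\,ds\Big\}.
\end{align*}
Log-convexity also gives $y'\ge-\omega y$ with $\omega=-y'(0)/y(0)$, so $Y'\ge-\beta\omega Y$. Choose $\beta$ so small that $\beta\omega\le\varepsilon$ and the first two terms in the last braces sum to less than $c^2$. Then choose $\kappa$ so large that all three terms sum to at most $c^2$.
\end{proof}

\end{document}
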